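\documentclass[11pt,draftcls,onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cs}{C_{\mathrm{sum}}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\tx}{\widetilde{\mathbf{x}}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\begin{document}
\title{The Capacity of Constant Gaussian Interference Networks at Finite SNR: A Large System Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $K$-user Gaussian interference channel with gains that are constant in time and known to all nodes. Interference alignment gives such a channel $K/2$ degrees of freedom, and with time-varying gains it gives every user a fixed positive rate at any signal to noise ratio (SNR). We ask what is achievable with constant gains when the SNR is fixed and $K$ grows. Our converse bounds hold for all codes and all block lengths.

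First, suppose that each interferer is weak and that the total interference to noise ratio is any fixed $\gamma$. We show that Gaussian codebooks, with interference treated as noise, achieve the whole capacity region to within a gap that vanishes for every user. For independent and identically distributed (i.i.d.) cross gains with uniform phases, the sum capacity per user converges to $\log(1+\mathrm{SNR}/(1+\gamma))$, for every SNR and every $\gamma$. Second, suppose that the direct and cross gains are i.i.d.\ with any common law that has a finite logarithmic moment. We show that the sum capacity is $o(K)$, so no scheme keeps the rate per user positive. For Rayleigh gains its mean is $O(K^{14/15}\log K)$. For random phases, a positive rate per user requires $\Omega(\log K)$ independent subchannels. The main tool is a leave-one-out central limit theorem for sums of codewords, whose error per symbol does not depend on the block length.
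\end{abstract}

\section{Introduction}
\subsection{Background}
When $K$ transmitter--receiver pairs share a band without cooperating, conventional schemes give each pair a rate that vanishes as $K$ grows. Interference alignment suggested that this loss is avoidable. It achieves $K/2$ degrees of freedom (DoF) over varying channels \cite{CJ}, and also over almost every constant real channel \cite{Motahari}. These results fix $K$ and let the SNR tend to infinity.

\"Ozg\"ur and Tse \cite{OT} asked about the opposite order of limits: at a fixed SNR, can a constant rate per user be maintained as users are added? They showed that it can if the channel phases vary quickly. Ergodic alignment \cite{Nazer} then gave the rate $\frac12\log(1+2\,\mathrm{SNR})$ per user, however strong the interference is.

Both answers rely on channel variation. To our knowledge the question has remained open for constant gains, and so has the limiting capacity when many weak links add up to strong interference. The obstacle is the converse. The codes may be tailored to the gains, and their length tends to infinity before $K$ does. One cannot therefore average over the channel, and one cannot use a central limit theorem in fixed dimension.

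\subsection{Contributions}
We answer both questions. The method has parallels with the large system analysis of base station cooperation by Muharar, Zakhour and Evans \cite{MZE}. They split each channel vector into an estimate and an error, where the estimate is obtained by analog feedback or by random vector quantization (RVQ). Removing one user at a time, they show that in the limit the errors act only as extra noise, and that the performance is governed by a regularized inverse. They then optimize the feedback resources. Their analysis evaluates a given precoder. Ours proves converses.

We first apply an estimate-plus-error decomposition to the \emph{codewords}. Every codeword is revealed to the receivers over a very weak analog link. A leave-one-out argument shows that the optimal nonlinear estimator of the remaining interference is nearly a regularized inverse, which forces that interference to be nearly Gaussian. Optimizing the power of the link gives three results.
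\begin{itemize}
\item Gaussian codebooks achieve the capacity region of any constant network to within an explicit gap, which is small when the individual cross links are weak (Theorem~\ref{th:gauss}).
\item In homogeneous networks, scalar power control suffices, and the limiting sum capacity has a closed form (Theorem~\ref{th:hom} and Corollary~\ref{cor:limit}).
\item With Rayleigh gains, the capacity per user decays polynomially in $K$ (Theorem~\ref{th:ray}).
\end{itemize}
We then use the channel vectors of the receivers as an RVQ codebook. This proves that the capacity per user vanishes for general i.i.d.\ gains (Theorem~\ref{th:rvq}).

We do not determine the exact growth order of the sum capacity in the last two results. They show that it is sublinear.

\subsection{Related Works}
Treating interference as noise (TIN) achieves the exact sum capacity in the noisy interference regime \cite{SKC,AV}. That regime requires the total interference to be small relative to the signal. Geng et al.\ \cite{Geng} prove that TIN is approximately optimal under a wider condition, with a gap per user of order $\log K$. The symmetric channel is characterized to within a constant gap per user, outside an outage set, in \cite{OEN}. These gaps are too large to identify a limiting rate at fixed SNR.

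The closest earlier converse is that of Nam \cite{Nam}. It gives finite-SNR bounds for constant channels, and shows that for large symmetric networks the $K/2$ DoF bring little gain over a range of cross gains. For random networks, Jafar \cite{Jafar} and Johnson et al.\ \cite{JAP} pair users through ``bottleneck'' links. This is tight for fading phases and gives bounds linear in $K$. Our RVQ argument extends their pairs to groups of unbounded size. On the achievability side, link selection gives a sum rate of order $\log K$ with Rayleigh gains \cite{EMK}.

The diversity needed for alignment is studied in \cite{GTY} for line-of-sight channels and in \cite{LO} for vector space schemes. Davoodi and Jafar \cite{DJ} show that the DoF collapse when the transmitters know the gains only to finite precision. Here the gains are known exactly, and no restriction is placed on the scheme.

Several of our tools have earlier sources. Regularizing a distribution by a weak observation of random strength is the pinning method \cite{Montanari}, whose Gaussian form appears in \cite{Eldan,EAM}. H\"ermite contraction is a classical route to central limit theorems for the score \cite{JB}. Central limit theorems with errors linear in the dimension are known under a Poincar\'e inequality \cite{CFP} or log-concavity \cite{EMZ}. Codebooks satisfy neither condition, and Proposition~\ref{prop:clt} replaces these assumptions by side information of small rate. The use of entropy continuity in interference converses is from \cite{PW}, and our grouping of users adapts greedy colouring of random graphs \cite{GM}.

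\subsection{Paper Organization and Notation}
Section~\ref{sec:model} gives the model. Sections~\ref{sec:analog} and~\ref{sec:rvq} present the results obtained from analog side information and from RVQ. Section~\ref{sec:compare} compares constant and time-varying gains, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

Logarithms are natural. For vectors, $\|\cdot\|_p$ is the $\ell_p$ norm and $\|\cdot\|=\|\cdot\|_2$. For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms, and $\preceq$ is the positive semidefinite order. The all-ones vector is $\mb{1}$. Differential entropy is $h(\cdot)$ and relative entropy is $D(\cdot\|\cdot)$. The letter $c$ denotes absolute constants.

\section{System Model}\label{sec:model}
\subsection{Channel and Capacity}
At time $t$, receiver $j\in\{1,\dots,K\}$ observes
\begin{equation}\label{eq:channel}
Y_j(t)=\sum_{k=1}^K H_{jk}X_k(t)+Z_j(t),
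\end{equation}
where the noises are i.i.d.\ $\mathcal{CN}(0,1)$. The matrix $\mb{H}\in\mathbb{C}^{K\times K}$ is constant and known to all nodes. The messages are independent, and there is no feedback or cooperation. Each codeword has average power at most one, so the transmit powers are absorbed in $\mb{H}$. We write $\mathcal{C}(\mb{H})$ for the capacity region and $\Cs$ for the sum capacity. When $\mb{H}$ is random, it is drawn once and the codes may depend on it.

The SNR of user $j$ is $\rho_j=|H_{jj}|^2$. Its cross gains form the vector $\mb{h}_j=(H_{jk})_{k\ne j}$, and we put
\begin{equation}\label{eq:q}
q_j=\|\mb{h}_j\|_2\,\|\mb{h}_j\|_4 .
\end{equation}
If the total interference to noise ratio (INR) at receiver $j$ is $\gamma$ and each interferer contributes at most $\mu$, then $q_j\le\gamma^{3/4}\mu^{1/4}$.

For block length $n$, let $d=2n$. We multiply all signals by $\sqrt2$ and regard them as vectors in $\mathbb{R}^d$. Let $\mb{J}$ be the orthogonal matrix that represents multiplication by $\sqrt{-1}$. Then
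\[
\mb{y}_j=\sum_k\mb{A}_{jk}\bx_k+\bz_j,\qquad \mb{A}_{jk}=\Re[H_{jk}]\,\bI+\Im[H_{jk}]\,\mb{J},
\]
where $\bz_j\sim\mathcal{N}(\mb{0},\bI)$, the $\bx_k$ are independent, and $\E\|\bx_k\|^2\le d$. Each $\mb{A}_{jk}$ is $|H_{jk}|$ times an orthogonal matrix.

By Fano's inequality, every point of $\mathcal{C}(\mb{H})$ is a limit of rate vectors that satisfy
\begin{equation}\label{eq:fano}
R_j\le\frac{2}{d}\,I(\bx_j;\mb{y}_j),\qquad j=1,\dots,K,
\end{equation}
for some $n$ and some such inputs. All our bounds are preserved under limits, so it suffices to prove them under \eqref{eq:fano}.

\subsection{Treating Interference as Noise}
For $d\times d$ positive semidefinite matrices, define
\[
\Phi(\mb{N},\mb{B})=\frac1d\log\frac{\det(\bI+\mb{N}+\mb{B})}{\det(\bI+\mb{N})}.
\]
Given covariances $\bS_k$ with $\Tr\bS_k\le d$, let
\begin{equation}\label{eq:NB}
\mb{N}_j=\sum_{k\ne j}\mb{A}_{jk}\bS_k\mb{A}_{jk}^T,\qquad \mb{B}_j=\mb{A}_{jj}\bS_j\mb{A}_{jj}^T .
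\end{equation}
Gaussian codebooks with TIN achieve all rates $R_j\le\Phi(\mb{N}_j,\mb{B}_j)$. Let $\mathcal{G}(\mb{H})$ be the closure of the set of these rate vectors, over all $n$ and all covariances.

Let $\mathcal{T}(\mb{H})$ be the closure of the set of rate vectors with
\begin{equation}\label{eq:tin}
R_j\le\frac1n\sum_{i=1}^n\log\left(1+\frac{\rho_jp_j(i)}{1+\sum_{k\ne j}|H_{jk}|^2p_k(i)}\right)
\end{equation}
for some $n$ and some powers $p_k(i)\ge0$ with $\frac1n\sum_ip_k(i)\le1$. This is ordinary TIN with time sharing and power control. We have $\mathcal{T}(\mb{H})\subseteq\mathcal{G}(\mb{H})\subseteq\mathcal{C}(\mb{H})$.

\subsection{Analog Side Information}\label{ss:side}
Fix $s>0$. For each user, draw $t_k$ uniformly from $[0,s]$ and $\bxi_k$ from $\mathcal{N}(\mb{0},\bI)$, independently of each other and of everything else. Set
\[
U_k=\big(t_k,\ \sqrt{t_k}\,\bx_k+\bxi_k\big),\qquad U=(U_1,\dots,U_K).
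\]
Each codeword then splits into an estimate and an error:
\begin{equation}\label{eq:split}
\bx_k=\E[\bx_k\,|\,U_k]+\tx_k,\qquad \bS_k=\E[\tx_k\tx_k^T].
\end{equation}
The pairs $(\bx_k,U_k)$ are independent across users. In the converse proofs, $\bS_k$ always denotes the error covariance in \eqref{eq:split}.

\section{Converse via Analog Side Information}\label{sec:analog}
We begin with a bound for arbitrary gains. We then reduce it to scalar power control for homogeneous networks, and finally apply it to networks with strong Rayleigh links.

\subsection{Arbitrary Networks}
\begin{theorem}\label{th:gauss}
For every $K$ and every $\mb{H}$, if $(R_j)\in\mathcal{C}(\mb{H})$, then
\[
\big(\max\{R_j-\epsilon,0\}\big)_{j}\in\mathcal{G}(\mb{H}),\qquad \epsilon=2\sqrt2\,\max_jq_j .
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:gauss}.
\end{IEEEproof}

The gap does not depend on the direct gains. For bounded total INR, it vanishes as the largest individual INR tends to zero. The theorem rests on the following central limit theorem.

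\begin{proposition}\label{prop:clt}
Let $\bx_k\in\mathbb{R}^d$ be independent with $\E\|\bx_k\|^2\le d$, and let $U$ and $\bS_k$ be as in Section~\ref{ss:side}. Let $\mb{A}_k=g_k\mb{O}_k$, where $g_k\ge0$ and $\mb{O}_k$ is orthogonal. Let $\bz\sim\mathcal{N}(\mb{0},\bI)$ be independent of the rest. Then, with $\mb{N}=\sum_k\mb{A}_k\bS_k\mb{A}_k^T$ and $\mb{g}=(g_k)$,
\[
h\Big(\sum_k\mb{A}_k\bx_k+\bz\ \Big|\ U\Big)\ge\frac12\log\det\big(2\pi e(\bI+\mb{N})\big)-\frac{2d}{s}\,\|\mb{g}\|_2^2\,\|\mb{g}\|_4^2 .
\]
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:clt}.
\end{IEEEproof}

The first term is the largest entropy that the covariance allows. So, once $U$ is known, no choice of codebooks can compress the interference by much. The parameter $s$ sets a trade-off: the side information costs each user at most $s/2$ in rate, while the error in Proposition~\ref{prop:clt} decreases as $1/s$.

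\subsection{Homogeneous Networks}
The region $\mathcal{G}(\mb{H})$ involves covariances of unbounded size. We now remove them when the interference is spread evenly. Let $\mb{G}_+$ and $\mb{G}_-$ be the $K\times K$ matrices with zero diagonal and off-diagonal entries $|H_{jk}|^2$ and $H_{jk}^2$, respectively. For $\gamma\ge0$, put
\begin{equation}\label{eq:kappa}
\kappa=\max\Big\{\big\|\mb{G}_+-\tfrac{\gamma}{K}\mb{1}\mb{1}^T\big\|,\ \|\mb{G}_-\|\Big\},\qquad
\bar q=\Big(\frac1K\sum_jq_j^2\Big)^{1/2},\qquad
\varepsilon=3\big(\bar q+\kappa^{2/3}\big).
\end{equation}

\begin{theorem}\label{th:hom}
The following hold for every $\mb{H}$ and every $\gamma\ge0$.
\begin{enumerate}
\item For each $(R_j)\in\mathcal{C}(\mb{H})$ there is $(R'_j)\in\mathcal{T}(\mb{H})$ with $\frac1K\sum_j|R_j-R'_j|\le\varepsilon$.
\item With $\rho_{\min}$ and $\rho_{\max}$ the smallest and largest of the $\rho_j$,
\begin{equation}\label{eq:sum}
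\log\Big(1+\frac{\rho_{\min}}{1+\gamma}\Big)-\kappa\ \le\ \frac{\Cs}{K}\ \le\ \log\Big(1+\frac{\rho_{\max}}{1+\gamma}\Big)+\varepsilon .
\end{equation}
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:hom}.
\end{IEEEproof}

\begin{corollary}\label{cor:limit}
Fix $\rho,\gamma\ge0$. Let $|H_{jj}|^2=\rho$, and let $H_{jk}=\sqrt{\gamma/K}\,W_{jk}$ for $j\ne k$. Suppose that the $W_{jk}$ are i.i.d.\ copies of a variable $W$ with $\E|W|^2=1$, $\E W^2=0$ and $\E|W|^8<\infty$. Then
\[
\E\left|\frac{\Cs}{K}-\log\Big(1+\frac{\rho}{1+\gamma}\Big)\right|=O\big(K^{-1/4}\big).
\]
\end{corollary}
\begin{IEEEproof}
By the Cauchy--Schwarz inequality,
\[
\E\bar q^2\le\big(\E\|\mb{h}_1\|_2^4\ \E\|\mb{h}_1\|_4^4\big)^{1/2}=O(K^{-1/2}).
\]
We have $\E\mb{G}_+=\frac\gamma K(\mb{1}\mb{1}^T-\bI)$ and $\E\mb{G}_-=\mb{0}$. Apply Lemma~\ref{lem:norm} to the two centered matrices. There $v=O(1/K)$. Bounding the largest fourth power of an entry by the sum of all of them gives $b^2=O(1/K)$. Hence $\E\kappa=O(K^{-1/2}\log K)$ and $\E\varepsilon=O(K^{-1/4})$. The claim follows from \eqref{eq:sum}.
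\end{IEEEproof}

The corollary covers Rayleigh cross gains and cross gains with uniform phases. In the limit the network acts on each user only through the effective SNR $\rho/(1+\gamma)$, and full-power TIN is optimal. This holds even when the total interference is much stronger than the signal.

The term $\|\mb{G}_-\|$ in \eqref{eq:kappa} cannot be dropped. If all cross gains are real and all direct gains are imaginary, real signals achieve $\frac12\log(1+2\rho)$ for every $\gamma$, as in the example of \cite{CJ}. That scheme lies in $\mathcal{G}(\mb{H})$, in agreement with Theorem~\ref{th:gauss}.

\subsection{Rayleigh Networks}
We now let the cross links be as strong as the direct links. Each receiver still has many interferers that happen to be weak, and they remain weak throughout the transmission.

\begin{theorem}\label{th:ray}
Let all $H_{jk}$ be i.i.d.\ $\mathcal{CN}(0,P)$, with $K\ge2$ and $1\le P\le K^2$. Then
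\[
\E\,\Cs\le c\,P^{8/15}K^{14/15}\log K .
\]
\end{theorem}
\begin{IEEEproof}
Let $\delta=(K^7P^4)^{-1/15}$ and $\lambda=(P^8/K)^{1/15}$. Note that $1/K\le\delta\le1$. Replace by zero every cross gain with $|H_{jk}|^2>P\delta$. This removes independent additive terms from the outputs, so it cannot decrease $I(\bx_j;\mb{y}_j)$. We apply \eqref{eq:sum} to the new matrix, with
\[
\gamma=KP\int_0^\delta xe^{-x}\,dx\in\Big[\frac{KP\delta^2}{2e},\ \frac{KP\delta^2}{2}\Big].
\]
Since $\E\rho_{\max}\le P(1+\log K)$, the logarithm in the upper bound has mean at most
\[
\frac{\E\rho_{\max}}{\gamma}\le \frac{c\log K}{K\delta^2}=c\,\lambda\log K .
\]

The new cross gains satisfy $\E|H_{jk}|^4\le P^2\delta^3$. Hence $\E\|\mb{h}_1\|_4^4\le KP^2\delta^3$, and
\[
\E\|\mb{h}_1\|_2^4\le\gamma^2+KP^2\delta^3\le2K^2P^2\delta^4 .
\]
The Cauchy--Schwarz inequality gives $\E\bar q\le c\,PK^{3/4}\delta^{7/4}=c\lambda$.

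Finally, $\E\mb{G}_+=\frac\gamma K(\mb{1}\mb{1}^T-\bI)$, and $\E\mb{G}_-=\mb{0}$ by circular symmetry. Lemma~\ref{lem:norm}, with $v\le KP^2\delta^3$ and $b\le P\delta$, gives
\[
\E\kappa\le c\,P\sqrt{K\delta^3}\,\log K=c\,P^{3/5}K^{-1/5}\log K .
\]
So $\E\kappa^{2/3}\le c\lambda\log K$. Adding the three bounds gives $\E\,\Cs/K\le c\lambda\log K$.
\end{IEEEproof}

Thus the capacity per user vanishes even if the SNR grows as $K^a$, for any $a<1/8$.

\section{Converse via Random Vector Quantization}\label{sec:rvq}
Theorem~\ref{th:ray} needs weak links, and the random phase model has none. We now give a bound that needs no weak links, at the price of a slower decay.

We also allow $F$ parallel subchannels of the form \eqref{eq:channel}, so that $H_{jk}\in\mathbb{C}^F$. Coding across subchannels is permitted, and power and rate are averaged over all $nF$ symbols. In the real notation, $d=2nF$ and \eqref{eq:fano} is unchanged.

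Suppose that users $i_1,\dots,i_{l-1}$ have been placed in a group, and regard their direct gains as a vector to be quantized. The gains from these transmitters to the other receivers form a random codebook. We add to the group a receiver whose entry in this codebook is close to the vector. The group then behaves almost like a multiple access channel.

\begin{proposition}\label{prop:group}
Let $i_1,\dots,i_L$ be distinct users. Suppose that $\|H_{i_li_l}\|_\infty^2\le\Pi$ for all $l$, and that $\|H_{i_li_m}-H_{i_mi_m}\|_\infty\le\delta$ for all $m<l$. Then all achievable rates satisfy
\[
\sum_{l=1}^LR_{i_l}\le\log(1+L\Pi)+4L^{3/2}\delta .
\]
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:group}.
\end{IEEEproof}

\begin{theorem}\label{th:rvq}
Let the $H_{jk}\in\mathbb{C}^F$, including the direct gains, be i.i.d.
\begin{enumerate}
\item If $F$ and the law are fixed and $\E\log(1+\|H_{11}\|_\infty^2)<\infty$, then $\Cs/K\to0$ almost surely.
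\item Let all coordinates be independent, with modulus $\sqrt P\ge1$ and uniform phase. Let $L\ge1$ be an integer with
\begin{equation}\label{eq:Lcond}
4FL\log\big(16\pi L^{3/2}\sqrt P\big)\le\log K .
\end{equation}
Then, with probability at least $1-Ke^{-K^{1/4}/4}$,
\[
\frac{\Cs}{K}\le\frac{1+\log(1+LP)}{L}+\frac{\log(1+P)}{\sqrt K}.
\]
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:rvq}.
\end{IEEEproof}

\begin{corollary}\label{cor:div}
Consider the random phase model with fixed $P$. If $F=1$, then $\Cs=O\big(K(\log\log K)^2/\log K\big)$ almost surely. If $F=o(\log K)$, then $\Cs=o(K)$ almost surely.
\end{corollary}
\begin{IEEEproof}
In the first case, \eqref{eq:Lcond} holds for some $L$ of order $\log K/\log\log K$. In the second, it holds for every fixed $L$ once $K$ is large. The failure probabilities are summable in $K$.
\end{IEEEproof}

\section{Constant vs.\ Time-Varying Gains}\label{sec:compare}
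Suppose that the phases are instead redrawn independently and uniformly at every channel use, and are known to all nodes. Ergodic alignment then gives each user the rate $\frac12\log(1+2\rho)$, whatever the magnitudes of the cross gains \cite{Nazer}.

For weak links, compare this with Corollary~\ref{cor:limit}. The limiting capacity of the constant network is strictly below the ergodic alignment rate exactly when
\[
\gamma>\tfrac12\big(\sqrt{1+2\rho}-1\big).
\]
For example, with $\rho=12$ the ergodic rate is $\log_25\approx2.32$ bits. The limiting capacity per user with constant gains equals this at $\gamma=2$, and falls to one bit at $\gamma=11$.

For strong links the contrast is complete. Varying phases give linear growth of the sum capacity, while the same phases held constant give $o(K)$. Corollary~\ref{cor:div} shows that diversity of order at least $\log K$ is necessary for linear growth, for any scheme.

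\section{Conclusion}\label{sec:concl}
We have shown that interference alignment cannot sustain a positive rate per user at fixed SNR in large networks with constant i.i.d.\ gains. When the individual cross links are weak, we have determined the limiting capacity and shown that treating interference as noise attains it. The convergence rates are slow, and we do not claim that they are tight. For Rayleigh gains at fixed SNR, the order of the sum capacity lies between $\log K$ and $K^{14/15}\log K$, and finding it remains open. It is also open whether polynomial decay holds for the random phase model.

\appendices
\section{Some Results on Gaussian Measures and Random Matrices}
We use three known results, and one simple lemma that we prove.

\begin{lemma}[Gaussian log-Sobolev inequality \cite{Gross}]\label{lem:lsi}
Let $\varphi$ be the density of $\mathcal{N}(\mb{0},\mb{C})$ with $\mb{C}$ positive definite. Let $p$ be a smooth positive probability density, and put $\mb{w}=\nabla\log(p/\varphi)$. Then $D(p\|\varphi)\le\frac12\int\mb{w}^T\mb{C}\mb{w}\,p$.
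\end{lemma}

\begin{lemma}[Mehler's formula \cite{Janson}]\label{lem:mehler}
Let $\bxi,\bxi'$ be independent standard Gaussian vectors, and let $\bz=\sqrt\tau\,\bxi+\sqrt{1-\tau}\,\bxi'$ with $0\le\tau\le1$. Let $f=\sum_{m\ge0}f_m$ be the orthogonal Hermite expansion of a square integrable function, where $f_m$ has degree $m$. Then $\E[f(\bxi)\,|\,\bz]=\sum_m\tau^{m/2}f_m(\bz)$.
\end{lemma}

\begin{lemma}[\cite{Tropp}]\label{lem:norm}
Let $\mb{M}$ be a complex $K\times K$ matrix, $K\ge2$, with independent centered entries. Suppose that the variances in each row and each column sum to at most $v$, and let $b^2=\E\max_{j,k}|M_{jk}|^2$. Then $\E\|\mb{M}\|\le c\,(\sqrt{v\log K}+b\log K)$.
\end{lemma}

The last lemma is a form of the entropy continuity in \cite{PW}.

\begin{lemma}\label{lem:cont}
Let $\mb{a},\mb{a}'\in\mathbb{R}^d$ be jointly distributed with finite second moments, and let $\bz\sim\mathcal{N}(\mb{0},\bI)$ be independent of them. Then
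\[
|h(\mb{a}'+\bz)-h(\mb{a}+\bz)|\le\big(d\,\E\|\mb{a}'-\mb{a}\|^2\big)^{1/2}.
\]
\end{lemma}
\begin{IEEEproof}
Let $\mb{e}=\mb{a}'-\mb{a}$, let $\bz'$ be an independent copy of $\bz$, and let $\eta>0$. Adding independent noise does not decrease entropy, so
\begin{align*}
h(\mb{a}'+\bz)&\le I\big(\mb{a},\mb{e};\ \mb{a}+\bz+\mb{e}+\sqrt\eta\,\bz'\big)+h(\bz)+\tfrac d2\log(1+\eta)\\
&\le I(\mb{a};\mb{a}+\bz)+I(\mb{e};\mb{e}+\sqrt\eta\,\bz')+h(\bz)+\tfrac{d\eta}{2}\\
&\le h(\mb{a}+\bz)+\frac{\E\|\mb{e}\|^2}{2\eta}+\frac{d\eta}{2}.
\end{align*}
Optimize over $\eta$, and then exchange $\mb{a}$ and $\mb{a}'$.
\end{IEEEproof}

\section{Large System Results for Analog Side Information}
We first collect the properties of the decomposition \eqref{eq:split}.

\begin{lemma}\label{lem:side}
For each $k$:
\begin{enumerate}
\item $I(\bx_k;U_k)\le sd/4$.
\item $\Tr\bS_k\le d$ and $\|\bS_k\|_F^2\le d/s$.
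\item If $u\ge0$ and $\bxi\sim\mathcal{N}(\mb{0},\bI)$ is independent of $(\bx_k,U_k)$, then
\[
\E\big\|\E[\tx_k\,|\,U_k,\sqrt u\,\tx_k+\bxi]\big\|^2\le ud/s .
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Given $t_k=t$, the mutual information is at most $\frac d2\log(1+t)\le td/2$. Averaging over $t$ proves 1).

Let $\mb{Q}$ be the covariance of $\bx_k$, so that $\Tr\mb{Q}\le d$. Given $t_k=t$, the error covariance is at most that of the best affine estimator, which is $\mb{Q}(\bI+t\mb{Q})^{-1}$. Averaging over $t$ gives
\[
\bS_k\preceq s^{-1}\log(\bI+s\mb{Q}).
\]
Since $\log(1+x)\le\min\{x,\sqrt x\}$, we have both $\bS_k\preceq\mb{Q}$ and $\bS_k\preceq(\mb{Q}/s)^{1/2}$. This proves 2), because $\mb{0}\preceq\mb{A}\preceq\mb{B}$ implies $\Tr\mb{A}^2\le\Tr\mb{B}^2$.

Let $m(t)\in[0,d]$ be the minimum mean square error of $\bx_k$ given $\sqrt t\,\bx_k+\bxi_k$. Given $U_k$, observing $\sqrt u\,\tx_k+\bxi$ is equivalent to observing $\sqrt u\,\bx_k+\bxi$. Two independent Gaussian observations are equivalent to one whose SNR is the sum. By orthogonality, the left side of 3) therefore equals
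\[
\frac1s\int_0^s\big(m(t)-m(t+u)\big)dt=\frac1s\Big(\int_0^um(t)\,dt-\int_s^{s+u}m(t)\,dt\Big)\le\frac{ud}{s}.
\]
\end{IEEEproof}

\subsection{Proof of Proposition~\ref{prop:clt}}\label{app:clt}
Replacing $\bx_k$ by $\mb{O}_k\bx_k$, and rotating the observation in $U_k$ accordingly, we may assume that $\mb{O}_k=\bI$. We may also assume that $\mb{g}\ne\mb{0}$. Put
\[
\mb{b}=\sum_kg_k\tx_k+\bz,\qquad V_k=(\bx_k,U_k),\qquad V=(V_k)_k .
\]
The entropy to be bounded is $h(\mb{b}\,|\,U)$, and $\E[\mb{b}\mb{b}^T]=\bI+\mb{N}$.

Let $\tau=\|\mb{g}\|_4^2/\|\mb{g}\|_2^2\in(0,1]$ and $u_k=g_k^2/\tau$. Split the noise as $\bz=\sqrt\tau\,\bxi+\sqrt{1-\tau}\,\bxi'$, where $\bxi$ and $\bxi'$ are independent standard Gaussian vectors, independent of $V$.

\subsubsection{Leaving one user out}
Define
\[
\mb{t}_k=\sqrt{u_k}\,\tx_k+\bxi,\qquad \mb{f}_k=\E[\tx_k\,|\,U_k,\mb{t}_k],\qquad \Delta_k=\E\|\mb{f}_k\|^2 .
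\]
The same $\bxi$ is used for every $k$. By Lemma~\ref{lem:side},
\begin{equation}\label{eq:Delta}
\Delta_k\le\frac{g_k^2\,d}{\tau s}.
\end{equation}
We can write
\[
\mb{b}=\sqrt\tau\,\mb{t}_k+\sqrt{1-\tau}\,\bxi'+\sum_{l\ne k}g_l\tx_l .
\]
So $(\mb{b},U)$ is a function of $(U_k,\mb{t}_k)$ and of the variables $\bxi'$ and $(V_l)_{l\ne k}$. The latter are independent of $(V_k,\bxi)$. The pair $(\mb{b},U)$ is also a function of $(V,\bz)$. Using the tower property twice,
\begin{equation}\label{eq:loo}
\E[\tx_k\,|\,\mb{b},U]=\E[\mb{f}_k\,|\,\mb{b},U]=\E\big[\,\E[\mb{f}_k\,|\,V,\bz]\ \big|\ \mb{b},U\big].
\end{equation}

\subsubsection{Linearizing in the noise}
The vector $\mb{f}_k$ is a function of $(V_k,\bxi)$. For fixed $V_k$, its Hermite expansion in $\bxi$ is
\[
\mb{f}_k=\mb{a}_k+\mb{M}_k\bxi+\mb{r}_k,\qquad \mb{a}_k=\E[\mb{f}_k\,|\,V_k],\qquad \mb{M}_k=\E[\mb{f}_k\bxi^T\,|\,V_k],
\]
where $\mb{r}_k$ collects the terms of degree at least two. By orthogonality,
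\[
\Delta_k=\E\|\mb{a}_k\|^2+\E\|\mb{M}_k\|_F^2+\E\|\mb{r}_k\|^2 .
\]
Lemma~\ref{lem:mehler} gives
\begin{equation}\label{eq:lin}
\E[\mb{f}_k\,|\,V,\bz]=\mb{a}_k+\sqrt\tau\,\mb{M}_k\bz+\bar{\mb{r}}_k,\qquad \E\|\bar{\mb{r}}_k\|^2\le\tau^2\Delta_k .
\end{equation}

We have $\E\mb{a}_k=\E\tx_k=\mb{0}$. To find the mean of $\mb{M}_k$, note that
\[
\E[\mb{f}_k\mb{t}_k^T]=\E[\tx_k\mb{t}_k^T]=\sqrt{u_k}\,\bS_k,\qquad \E[\mb{f}_k\tx_k^T]=\E[\mb{f}_k\mb{f}_k^T].
\]
Since $\bxi=\mb{t}_k-\sqrt{u_k}\,\tx_k$, it follows that
\begin{equation}\label{eq:meanM}
\E\mb{M}_k=\sqrt{u_k}\,\bS'_k,\qquad \bS'_k=\bS_k-\E[\mb{f}_k\mb{f}_k^T].
\end{equation}
The matrix $\bS'_k$ is the covariance of $\tx_k-\mb{f}_k$, so it is positive semidefinite.

\subsubsection{Summing over the users}
Let $\mb{N}'=\sum_kg_k^2\bS'_k$, which is deterministic. By \eqref{eq:lin} and \eqref{eq:meanM},
\begin{equation}\label{eq:sumlin}
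\sum_kg_k\,\E[\mb{f}_k\,|\,V,\bz]=\mb{N}'\bz+\mb{e}_1+\mb{e}_2,
\end{equation}
where
\[
\mb{e}_1=\sum_kg_k\big(\mb{a}_k+\sqrt\tau\,(\mb{M}_k-\E\mb{M}_k)\bz\big),\qquad \mb{e}_2=\sum_kg_k\bar{\mb{r}}_k .
\]
Given $\bz$, the terms of $\mb{e}_1$ are independent and centered. Also, $\bz$ is centered, has identity covariance and is independent of $V$. Therefore, using \eqref{eq:Delta},
\[
\E\|\mb{e}_1\|^2\le\sum_kg_k^2\big(\E\|\mb{a}_k\|^2+\tau\,\E\|\mb{M}_k\|_F^2\big)\le\sum_kg_k^2\Delta_k\le\frac{d\,\|\mb{g}\|_4^4}{\tau s}.
\]
By the triangle inequality in $L^2$,
\[
\E\|\mb{e}_2\|^2\le\Big(\tau\sum_kg_k\sqrt{\Delta_k}\Big)^2\le\frac{\tau d\,\|\mb{g}\|_2^4}{s}.
\]
With our choice of $\tau$, both bounds equal $d\|\mb{g}\|_2^2\|\mb{g}\|_4^2/s$. Hence $\mb{e}=\E[\mb{e}_1+\mb{e}_2\,|\,\mb{b},U]$ satisfies
\begin{equation}\label{eq:ebound}
\E\|\mb{e}\|^2\le\frac{4d}{s}\,\|\mb{g}\|_2^2\,\|\mb{g}\|_4^2 .
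\end{equation}

\subsubsection{The regularized inverse}
Let $\boldsymbol\psi=\E[\bz\,|\,\mb{b},U]$ and $\mb{C}=\bI+\mb{N}'$. Take the conditional expectation of $\mb{b}=\sum_kg_k\tx_k+\bz$ given $(\mb{b},U)$. By \eqref{eq:loo} and \eqref{eq:sumlin}, we get $\mb{b}=\mb{C}\boldsymbol\psi+\mb{e}$, that is,
\begin{equation}\label{eq:rci}
\boldsymbol\psi=(\bI+\mb{N}')^{-1}(\mb{b}-\mb{e}).
\end{equation}

Let $p_U$ be the conditional density of $\mb{b}$ given $U$. It is a Gaussian convolution, so it is smooth and positive, and differentiating under the integral gives $\nabla\log p_U(\mb{b})=-\boldsymbol\psi$. Let $\varphi$ be the density of $\mathcal{N}(\mb{0},\mb{C})$. Then \eqref{eq:rci} says that $\nabla\log(p_U/\varphi)(\mb{b})=\mb{C}^{-1}\mb{e}$. Lemma~\ref{lem:lsi} and $\mb{C}\succeq\bI$ give
\[
\E\,D(p_U\|\varphi)\le\tfrac12\,\E[\mb{e}^T\mb{C}^{-1}\mb{e}]\le\tfrac12\,\E\|\mb{e}\|^2 .
\]
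Finally,
\begin{align*}
h(\mb{b}\,|\,U)&=\tfrac12\log\det(2\pi\mb{C})+\tfrac12\Tr\big(\mb{C}^{-1}(\bI+\mb{N})\big)-\E\,D(p_U\|\varphi)\\
&\ge\tfrac12\log\det\big(2\pi e(\bI+\mb{N})\big)-\tfrac12\,\E\|\mb{e}\|^2 .
\end{align*}
The inequality applies $x\ge1+\log x$ to the eigenvalues of $\mb{C}^{-1}(\bI+\mb{N})$. Substituting \eqref{eq:ebound} completes the proof.

\subsection{Proof of Theorem~\ref{th:gauss}}\label{app:gauss}
Form $\mb{N}_j$ and $\mb{B}_j$ in \eqref{eq:NB} from the error covariances in \eqref{eq:split}. By Lemma~\ref{lem:side}, these covariances satisfy the power constraint. Since the users are independent,
\[
I(\bx_j;\mb{y}_j)\le I(\bx_j;U_j)+h(\mb{y}_j\,|\,U)-h(\mb{y}_j\,|\,\bx_j,U).
\]
We bound the three terms in turn. The first is at most $sd/4$.

Subtracting $\sum_k\mb{A}_{jk}\E[\bx_k\,|\,U_k]$ from $\mb{y}_j$ leaves a vector with covariance $\bI+\mb{N}_j+\mb{B}_j$. So the second term is at most $\frac12\log\det(2\pi e(\bI+\mb{N}_j+\mb{B}_j))$.

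The last entropy equals $h\big(\sum_{k\ne j}\mb{A}_{jk}\bx_k+\bz_j\,\big|\,(U_k)_{k\ne j}\big)$. By Proposition~\ref{prop:clt}, it is at least $\frac12\log\det(2\pi e(\bI+\mb{N}_j))-2dq_j^2/s$.

With \eqref{eq:fano}, we obtain for every $j$
\begin{equation}\label{eq:main}
R_j\le\Phi(\mb{N}_j,\mb{B}_j)+\frac s2+\frac{4q_j^2}{s}.
\end{equation}
Take $s=2\sqrt2\max_jq_j$. If this is zero, let $s\to0$ instead.

\subsection{Proof of Theorem~\ref{th:hom}}\label{app:hom}
We start from \eqref{eq:main}, with $s$ to be chosen below.

\subsubsection{A common interference covariance}
Put $\bS_k^\pm=\frac12(\bS_k\pm\mb{J}\bS_k\mb{J}^T)$. Then $\bS_k^+$ commutes with $\mb{J}$ and $\bS_k^-$ anticommutes with it. Hence
\[
\mb{A}_{jk}\bS_k\mb{A}_{jk}^T=|H_{jk}|^2\,\bS_k^++\mb{A}_{jk}^2\bS_k^- .
\]
Regard the real $d\times d$ matrices as a complex Hilbert space under the Frobenius norm, with $\sqrt{-1}$ acting as left multiplication by $\mb{J}$. The matrices that commute with $\mb{J}$, and those that anticommute with it, form orthogonal complex subspaces. In this space, $\mb{A}_{jk}^2$ acts as the scalar $H_{jk}^2$. With $\bar{\mb{N}}=\frac\gamma K\sum_k\bS_k^+$, we get
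\[
\mb{N}_j-\bar{\mb{N}}=\sum_k\Big(\mb{G}_+-\frac\gamma K\mb{1}\mb{1}^T\Big)_{jk}\bS_k^++\sum_k(\mb{G}_-)_{jk}\bS_k^- .
\]
By \eqref{eq:kappa} and Lemma~\ref{lem:side},
\[
\sum_j\|\mb{N}_j-\bar{\mb{N}}\|_F^2\le\kappa^2\sum_k\|\bS_k\|_F^2\le\frac{\kappa^2Kd}{s}.
\]
The gradient of $\Phi$ in $\mb{N}$ is $d^{-1}[(\bI+\mb{N}+\mb{B})^{-1}-(\bI+\mb{N})^{-1}]$. The bracket has operator norm at most one, so the gradient has Frobenius norm at most $d^{-1/2}$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:common}
\frac1K\sum_j\big|\Phi(\mb{N}_j,\mb{B}_j)-\Phi(\bar{\mb{N}},\mb{B}_j)\big|\le\frac{\kappa}{\sqrt s}.
\end{equation}

\subsubsection{Scalar powers}
Since $\bar{\mb{N}}$ is symmetric and commutes with $\mb{J}$, it has an orthonormal eigenbasis of the form $\mb{v}_1,\mb{J}\mb{v}_1,\dots,\mb{v}_n,\mb{J}\mb{v}_n$. Define
\[
p_k(i)=\mb{v}_i^T\bS_k^+\mb{v}_i\ge0,\qquad \bar p(i)=\frac1K\sum_kp_k(i).
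\]
In this basis, each $p_k(i)$ appears twice on the diagonal of $\bS_k^+$. Lemma~\ref{lem:side} therefore gives
\begin{equation}\label{eq:pmom}
\frac1n\sum_ip_k(i)\le1,\qquad \frac1n\sum_ip_k(i)^2\le\frac1s .
\end{equation}
The eigenvalue of $\bar{\mb{N}}$ on $\mb{v}_i$ and $\mb{J}\mb{v}_i$ is $\gamma\bar p(i)$. The two corresponding diagonal entries of $\mb{B}_j$ have average $\rho_jp_j(i)$. Hadamard's inequality, followed by the arithmetic--geometric mean inequality on each pair, gives
\begin{equation}\label{eq:rj}
\Phi(\bar{\mb{N}},\mb{B}_j)\le r_j:=\frac1n\sum_i\log\Big(1+\frac{\rho_jp_j(i)}{1+\gamma\bar p(i)}\Big).
\end{equation}

\subsubsection{The capacity region}
Let $r'_j$ be the right side of \eqref{eq:tin} for these powers, so that $(r'_j)\in\mathcal{T}(\mb{H})$. For each $i$,
\begin{equation}\label{eq:back}
\sum_j\Big(\sum_{k\ne j}|H_{jk}|^2p_k(i)-\gamma\bar p(i)\Big)^2\le\kappa^2\sum_kp_k(i)^2 .
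\end{equation}
For any $a\ge0$, the function $x\mapsto\log(1+a/(1+x))$ is $1$-Lipschitz on $[0,\infty)$. So \eqref{eq:pmom} and \eqref{eq:back} give $\frac1K\sum_j|r_j-r'_j|\le\kappa/\sqrt s$. Put $R'_j=\min\{R_j,r'_j\}$. Combining this with \eqref{eq:main}, \eqref{eq:common} and \eqref{eq:rj},
\begin{equation}\label{eq:total}
\frac1K\sum_j(R_j-R'_j)\le\frac s2+\frac{4\bar q^2}{s}+\frac{2\kappa}{\sqrt s}.
\end{equation}
For $s=2\bar q+\kappa^{2/3}$, the right side is at most $\varepsilon$. If this value of $s$ is zero, let $s\to0$ instead. This proves part 1).

\subsubsection{The sum capacity}
Replace each $\rho_j$ by $\rho_{\max}$ in \eqref{eq:rj}, and apply Jensen's inequality over $j$. The function $x\mapsto\log(1+\rho_{\max}x/(1+\gamma x))$ is concave and nondecreasing, so a second application over $i$ gives
\[
\frac1K\sum_jr_j\le\log\Big(1+\frac{\rho_{\max}}{1+\gamma}\Big).
\]
By \eqref{eq:main} and \eqref{eq:common}, $\frac1K\sum_jR_j$ exceeds $\frac1K\sum_jr_j$ by at most the right side of \eqref{eq:total}. This proves the upper bound in \eqref{eq:sum}. For the lower bound, take all powers equal to one in \eqref{eq:tin}, and use \eqref{eq:back} with the same Lipschitz property.

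\section{Large System Results for Random Vector Quantization}
\subsection{Proof of Proposition~\ref{prop:group}}\label{app:group}
Relabel the group as $1,\dots,L$. Mutual informations are unchanged by centering the inputs, so assume that they are centered. The matrix $\mb{A}_{jk}$ now acts on each subchannel separately, and $\|\mb{A}_{jk}\|=\|H_{jk}\|_\infty$. Define
\[
\mb{w}_l=\sum_{m\le l}\mb{A}_{mm}\bx_m,\qquad \mb{e}_l=\sum_{m<l}(\mb{A}_{lm}-\mb{A}_{mm})\bx_m ,
\]
with $\mb{w}_0=\mb{0}$. By independence, $\E\|\mb{e}_l\|^2\le L\delta^2d$.

Give receiver $l$ the codewords of all users outside $\{1,\dots,l\}$. Applying Lemma~\ref{lem:cont} twice,
\begin{align*}
I(\bx_l;\mb{y}_l)&\le h(\mb{w}_l+\mb{e}_l+\bz)-h(\mb{w}_{l-1}+\mb{e}_l+\bz)\\
&\le h(\mb{w}_l+\bz)-h(\mb{w}_{l-1}+\bz)+2d\delta\sqrt L .
\end{align*}
The sum over $l$ telescopes. Since $\E\|\mb{w}_L\|^2\le L\Pi d$, we have $h(\mb{w}_L+\bz)-h(\bz)\le\frac d2\log(1+L\Pi)$. Multiplying by $2/d$ gives the claim.

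\subsection{Proof of Theorem~\ref{th:rvq}}\label{app:rvq}
Let $\nu$ be the law of the gains. Fix $\Pi>0$, an integer $L\ge1$ and $p\in(0,1]$, and put $\delta=1/(4L^{3/2})$. Call user $k$ \emph{typical} if
\[
\|H_{kk}\|_\infty^2\le\Pi\qquad\text{and}\qquad \nu\{w:\|w-H_{kk}\|_\infty\le\delta\}\ge p .
\]
Suppose that
\begin{equation}\label{eq:pcond}
(4/p)^L\le K^{1/4}.
\end{equation}

\subsubsection{Forming the groups}
Condition on the direct gains, and place the typical users in a pool. While the pool has at least $\sqrt K$ users, form a group as follows. Let $\mathcal{A}_0$ be the pool. For $l=1,\dots,L$, let $i_l$ be the smallest index in $\mathcal{A}_{l-1}$, and set
\[
\mathcal{A}_l=\big\{j\in\mathcal{A}_{l-1}\setminus\{i_l\}:\ \|H_{ji_l}-H_{i_li_l}\|_\infty\le\delta\big\}.
\]
Then remove $i_1,\dots,i_L$ from the pool. The procedure stops and fails if $|\mathcal{A}_l|<\frac p4|\mathcal{A}_{l-1}|$ at some step.

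The cross gains from a transmitter are inspected only at the step in which that user is selected. Given the past, $|\mathcal{A}_l|$ is therefore binomial, with $|\mathcal{A}_{l-1}|-1$ trials and success probability at least $p$. If there has been no failure so far, then \eqref{eq:pcond} gives
\[
p\,|\mathcal{A}_{l-1}|\ge4\sqrt K\,(p/4)^l\ge4K^{1/4}.
\]
So the binomial mean is at least $p|\mathcal{A}_{l-1}|/2\ge2K^{1/4}$. By the Chernoff bound, a binomial variable with mean $m$ is below $m/2$ with probability at most $e^{-m/8}$. Each step thus fails with probability at most $e^{-K^{1/4}/4}$, and there are at most $K$ steps.

If no step fails, we obtain at most $K/L$ disjoint groups that satisfy the hypothesis of Proposition~\ref{prop:group}. Fewer than $\sqrt K$ typical users remain. For every user outside the groups, we use the single-user bound $R_k\le\log(1+\|H_{kk}\|_\infty^2)$. Hence, with probability at least $1-Ke^{-K^{1/4}/4}$,
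\begin{equation}\label{eq:groups}
\frac{\Cs}{K}\le\frac{1+\log(1+L\Pi)}{L}+\frac{\log(1+\Pi)}{\sqrt K}+\frac1K\sum_{k\text{ not typical}}\log\big(1+\|H_{kk}\|_\infty^2\big).
\end{equation}

\subsubsection{General laws}
Let $\eta>0$. Choose $\Pi$ so that the event $\|H_{11}\|_\infty^2>\Pi$ contributes at most $\eta$ to $\E\log(1+\|H_{11}\|_\infty^2)$. Next, choose $L$ so that the first term of \eqref{eq:groups} is at most $\eta$. Almost surely $H_{11}$ lies in the support of $\nu$, so the $\delta$-ball around it has positive measure. By dominated convergence, we can choose $p$ so that the event that user $1$ is not typical contributes at most $2\eta$ to the same expectation.

Condition \eqref{eq:pcond} holds for all large $K$. The Borel--Cantelli lemma and the strong law of large numbers, applied to \eqref{eq:groups}, give $\limsup\Cs/K\le3\eta$ almost surely. This proves part 1).

\subsubsection{Random phases}
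Take $\Pi=P$. Two gains of modulus $\sqrt P$ are within $\delta$ of each other if their phases differ by at most $\delta/\sqrt P$. So every user is typical with
\[
p=\Big(\frac{\delta}{\pi\sqrt P}\Big)^F=\big(4\pi L^{3/2}\sqrt P\big)^{-F}.
\]
Then $4/p\le(16\pi L^{3/2}\sqrt P)^F$, so \eqref{eq:Lcond} implies \eqref{eq:pcond}. Part 2) follows from \eqref{eq:groups}.

\end{document}
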